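# Proof that the Mohr Coulomb criterion fails in the vector lattice model of a granular pile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Narayan's vector lattice model indicate that a poured pile violates the Mohr Coulomb criterion. We prove this for every bounded disorder symmetric about 45°, however weak, and for every rule of rearranging contacts. For a pile with angle of repose $\alpha$, the Mohr Coulomb ratio reaches $\tan^2\alpha$ instead of being limited by $\sin^2\alpha$. The violation occupies a finite fraction of the pile and survives coarse graining on macroscopic scales. We also prove that any disorder produces buttresses of macroscopic width, and we bound the second moment of the force distribution.

---

Force balance does not determine the stresses in a heap of cohesionless grains, so continuum theories supplement it with further conditions. The most widely accepted is Coulomb's [1]: on every plane through the material,

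$$|\text{shear stress}|\le \tan\phi\times(\text{normal stress}). \tag{1}$$

For a symmetric stress tensor in two dimensions this is the Mohr Coulomb (MC) criterion

$$\frac{(\sigma_{xx}-\sigma_{yy})^2+4\sigma_{xy}^2}{(\sigma_{xx}+\sigma_{yy})^2}\le\sin^2\phi . \tag{2}$$

The friction angle $\phi$ is normally identified with the angle of repose $\alpha$. The elastoplastic theory [2] and the linear closures [3,4], including the fixed principal axes (FPA) model, then predict equality in Eq. (2) throughout an outer wedge of the pile [5].

A pile with an anisotropic contact network need not obey such a bound. The perfect triangular packing does not [6,7], and anisotropic yield criteria have been proposed for poured sand [8]. To test the effect of disorder, Narayan [7] introduced a vector counterpart of the scalar $q$-model [9], with random bond angles and a rule that replaces tensile bonds by horizontal ones. His simulations, with angles uniform on $[\pi/6,\pi/3]$, exceeded the bound (2). As far as we know, this has remained a numerical observation. The difficulty is that the rearrangements are nonlinear and can extend along a whole row. Linear random models can be treated analytically but develop negative forces [10], while vector models that exclude them have mostly been studied by simulation [11].

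In this paper we prove the violation and give a lower bound on its size. The rearrangements need not be solved for, because they enter the relevant combinations of stresses with a definite sign. No continuum limit, scaling form or closure is assumed.

The sites of the model are the points $(x,y)$ with $y=0,1,2,\dots$ measured downwards and $x\equiv y \pmod 2$. Each site has bonds to $(x-1,y+1)$ and $(x+1,y+1)$, along which forces act at angles $\theta_1$ and $\theta_2$ to the horizontal. All angles are independent and identically distributed. Their distribution is symmetric about $\pi/4$, is not concentrated at one point, and lies in $[\theta_{\min},\pi/2-\theta_{\min}]$ with $\theta_{\min}>0$. Both ranges used in Ref. [7] are of this kind. We write

$$a=\cot\theta_1,\qquad b=\cot\theta_2,\qquad B=\cot\theta_{\min}.$$

Thus $1/B\le a,b\le B$, and $a$ has the same distribution as $1/a$.

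The pile starts with one grain at the origin. Each later row contains the *inherited* sites, which are the lower neighbors of the grains above, and finitely many *added* grains that extend the row at its ends. Row $y$ therefore has $w(y)\ge w(y-1)+1$ grains. It contains the inner region $|x|\le y$, and the remaining grains form the buttresses.

Every grain has unit weight. It sends forces $(-aL,L)$ and $(bR,R)$ down its two bonds, and has horizontal bonds of compression $h_-$ and $h_+$ with its left and right neighbors. Let $(X,Y)$ be the force arriving from above plus the weight. For added grains, among which we count the apex, $(X,Y)=(0,1)$. Force balance without tension means

$$L+R=Y,\qquad U\equiv bR-aL=X+h_--h_+,\qquad L,R,h_\pm\ge0 . \tag{3}$$

We assume only that each row satisfies Eq. (3) and is determined without using the angles in the rows below it. This covers the iterative rule of Ref. [7], however conflicts between unstable grains are resolved.

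A solution always exists. Label the sites of a row by $i$, treat those beyond its ends as added grains, and run the queueing recursions [12]

$$P_i=(P_{i-1}+X_i-b_iY_i)_+,\qquad Q_{i-1}=(Q_i-X_i-a_iY_i)_+ ,$$

starting from zero on the far left and far right respectively. Here $u_+=\max(u,0)$. Putting a force $\max(P_i,Q_i)$ between sites $i$ and $i+1$ gives $-a_iY_i\le U_i\le b_iY_i$, which is equivalent to $L,R\ge0$. Only finitely many of these forces are nonzero.

For the stress in a cell we use the standard sum of bond force times lattice vector, divided by the area. The contributions of one grain are

$$\sigma_{yy}:\ Y,\qquad \sigma_{xy}:\ U,\qquad \sigma_{yx}:\ T\equiv R-L,\qquad \sigma_{xx}:\ S\equiv aL+bR+h_-+h_+ .$$

Thus $\sigma_{xy}$ is the horizontal force per unit length of a row. It need not equal $\sigma_{yx}$, because the model combines random angles with a regular lattice. We therefore test Eq. (1) itself as well as Eq. (2).

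As in Ref. [7], the slope of the pile is measured by $m/w(m)$ at large depth $m$. We define $\tan\alpha=\limsup m/w(m)$, so that no limit has to be assumed. We also need the constant

$$k=\Big\langle \frac{2ab}{a+b}\Big\rangle=\Big\langle \frac{2}{a+b}\Big\rangle>1. \tag{4}$$

The two averages agree by the substitution $(a,b)\to(1/a,1/b)$. Hence $k=\langle\zeta\rangle$ with $\zeta=(1+ab)/(a+b)$. The substitution $b\to1/b$ inverts $\zeta$, so $k=\frac12\langle\zeta+1/\zeta\rangle$. This exceeds 1 because $\zeta-1=(a-1)(b-1)/(a+b)$ is not identically zero.

Fix $v>1$, and let $N$ be the number of grains in rows $0,\dots,m$. We say that a statement holds *with overwhelming probability* if the probability that $w(m)\le vm$ and the statement fails is at most $e^{-\gamma m}$, for some $\gamma>0$ and all large $m$. The main result is as follows.

**Theorem.** *Choose any one of these conditions on the stress in a cell:*

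*(a) $2|\sigma_{xy}|>s(\sigma_{xx}+\sigma_{yy})$, where $0\le s<1/v$;*

*(b) Eq. (1) fails on a plane inclined at $\psi$ to the horizontal, where $0\le\psi\le\min(\phi,\theta_{\min})$, $\phi<\pi/2$ and $v\sin\phi<\cos(\phi-2\psi)$;*

*(c) $|\sigma_{xy}|>\mu\,\sigma_{yy}$, where $0\le\mu<k/v$.*

*There are $\rho,\nu>0$ such that the following holds with overwhelming probability. For every partition of the pile of depth $m$ into cells of diameter at most $\rho m$, the cells satisfying the condition contain at least $\nu N$ grains.*

Apply the Borel–Cantelli lemma to rational values of the parameters. With probability one, if $\alpha>0$, the conclusions then hold with $1/v$ arbitrarily close to $\tan\alpha$ at infinitely many depths. They hold at all large depths if the slope converges. Condition (a) makes the left side of Eq. (2) exceed $s^2$, so a friction angle for which Eq. (2) holds in deep piles must satisfy

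$$\sin\phi\ge\tan\alpha . \tag{5}$$

For example, a slope of $35^\circ$ would require $\phi>44^\circ$. Condition (b) shows that Eq. (1) with $\phi=\alpha$ fails on planes of every inclination $0<\psi<\min(\alpha,\theta_{\min})$. Condition (c) shows that it fails even on horizontal planes. This last statement involves only the forces crossing a row, and so does not depend on how $\sigma_{xx}$ and $\sigma_{yx}$ are defined.

The proof starts from an identity at a single grain. Equation (3) gives $R=(U+aY)/(a+b)$ and $L=(bY-U)/(a+b)$. Substituting these into $S$ and $T$, and then eliminating $U$, we find for any $q$

$$S+qT=\frac{2ab+q(a-b)}{a+b}\,Y+\frac{b-a+2q}{a+b}\,X+\frac{2(b+q)h_-+2(a-q)h_+}{a+b}. \tag{6}$$

For $0\le q\le\tan\theta_{\min}=1/B$ the last term is nonnegative, whatever the rearrangements have done. At an inherited site, $X$ and $Y$ are fixed by the rows above and are independent of $a$ and $b$. Averaging with those rows held fixed and using Eq. (4),

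$$\langle S+qT\rangle\ge k\,(Y+qX). \tag{7}$$

In particular, the stress averaged over runs obeys $\sigma_{xx}\ge k\sigma_{yy}>\sigma_{yy}$ at every site of the inner region below the apex. This already excludes the FPA closure, for which $\sigma_{xx}\le\sigma_{yy}$. It also disposes of the case $\alpha=0$, in which Eq. (2) would demand $\sigma_{xx}=\sigma_{yy}$.

From now on suppose that $w(m)\le vm$. Sums run over the grains in rows $0,\dots,m$ unless stated otherwise, and $C$ denotes constants independent of $m$. We have $N\le2vm^2$, and all grains and their lower neighbors lie in $|x|\le 2vm$. The sum of $Y$ over a row is the number of grains in and above it, so $\sum Y\le Cm^3$. Also, $|X|$, $|U|$ and $|T|$ are at most $BY$.

To pass from averages to a single pile we use the following fact. Suppose each inherited grain carries a variable $\xi$ that is determined by the rows above and the angles in its own row. Suppose also that its mean given the rows above is nonnegative, and that $|\xi|\le CY$ whenever the preceding row has at most $vm$ grains. Then for every $\eta>0$, with overwhelming probability,

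$$\sum\xi\ge-\eta m^3 . \tag{8}$$

To see this, discard any row whose predecessor has more than $vm$ grains, which changes nothing when $w(m)\le vm$. The row sums of $\xi$ are then the increments of a submartingale and are bounded by $Cm^2$. Azuma's inequality [13] says that a submartingale with $n$ increments bounded by $K$ decreases by $u$ or more with probability at most $\exp(-u^2/2nK^2)$. Here this is at most $\exp(-\eta^2m/C)$.

Next we use horizontal force balance on the scale of the pile. Multiply the second equation in (3) by an arbitrary function $F(x,y)$ and sum by parts. With arrows denoting the values of $F$ at the neighboring sites,

$$\sum\Big\{bR\,(F_\searrow-F)-aL\,(F_\swarrow-F)+\tfrac12h_+(F_\rightarrow-F)+\tfrac12h_-(F-F_\leftarrow)\Big\}=\sum_{y=m+1}FX. \tag{9}$$

The choice $F=x$ gives

$$\sum S\le 2vm\,BN\le Cm^3. \tag{10}$$

At least one end of row $m$ lies within distance $w(m)-1$ of the axis. The assumptions are invariant under reflection, so at the cost of doubling the exceptional probability we may take this to be the right end. Put $c=v+\epsilon$, with $\epsilon>0$ so small that the strict inequality in the chosen condition still holds with $c$ in place of $v$. Define

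$$g(x,y)=\Big(\frac{x-cy}{m}+\epsilon\Big)_+,\qquad [Z]=\frac1{m^3}\sum gZ .$$

The weight $g$ is bounded on the pile. It vanishes at the loaded sites of row $m+1$, since these have $x\le vm$.

Now take $F=mg^2/2$ in Eq. (9), so that the right side is zero. The gradient of $F$ is $(g,-cg)$, which changes by $O(1/m)$ between neighbors. The summand is therefore $g(S-cU)+O(S/m)$. Similarly, summing $g(X-U)=g(h_+-h_-)$ by parts leaves $O(\sum S/m)$. By Eq. (10),

$$[S]=c\,[U]+O(1/m),\qquad [X]=[U]+O(1/m). \tag{11}$$

The first relation is a lattice version of the surface condition $\sigma_{xy}/\sigma_{xx}=\tan\alpha$, obtained in Ref. [4] for self-similar stress fields.

These weighted sums are not negligible. On the inner sites with $y\le y_0\equiv\epsilon m/(2c+2)$ we have $g\ge\epsilon/2$. The weight of an inner grain stays in the inner region, so the inner sites of row $y$ carry a vertical force of at least $(y+1)(y+2)/2$. Hence

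$$[Y]\ge \frac{\epsilon\,y_0^3}{12\,m^3}\equiv\kappa_1>0. \tag{12}$$

We write $\gtrsim$ for an inequality that holds with overwhelming probability up to an arbitrarily small fixed error. Drop the last term of Eq. (6), and apply Eq. (8) to $g$ times the deviation of the other two terms from their mean. Added grains contribute only $O(m^2)$ to the sum of these deviations. Using Eq. (11), for each fixed $0\le q\le1/B$,

$$[S]+q[T]\gtrsim k\big([Y]+q[U]\big). \tag{13}$$

With $q=0$, Eqs. (11)–(13) give $[U]\gtrsim k\kappa_1/c>0$.

Each condition of the theorem follows if a certain linear function $\ell$ of the stress has a positive sum over the cell. For (a) and (c), Eq. (11) and Eq. (13) with $q=0$ give

$$\ell=2U-s(S+Y),\qquad [\ell]\gtrsim 2(1-sc)\,[U],$$

$$\ell=U-\mu Y,\qquad [\ell]\gtrsim(1-\mu c/k)\,[U].$$

For (b), put $q=\tan\psi$ and $p=\tan(\phi-\psi)\ge0$. The plane has tangent $(\cos\psi,\sin\psi)$ and normal $(-\sin\psi,\cos\psi)$, and the force across it is proportional to $(\sigma_{xy}-q\sigma_{xx},\ \sigma_{yy}-q\sigma_{yx})$. Equation (1) fails if this force has a positive component along $(\cos(\phi-\psi),-\sin(\phi-\psi))$. We therefore take

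$$\ell=U-qS-p\,(Y-qT).$$

Since $k>1$, Eq. (13) implies $[Y]-q[T]\lesssim[S]-q[U]$. Therefore

$$[\ell]\gtrsim\big(1+pq-c(p+q)\big)[U]=\frac{\cos(\phi-2\psi)-c\sin\phi}{\cos\psi\,\cos(\phi-\psi)}\,[U].$$

In all three cases the coefficient of $[U]$ is positive. There is thus a $\kappa_2>0$ such that, with overwhelming probability,

$$[\ell]\ge\kappa_2 . \tag{14}$$

In all three cases we also have $\ell\le CY$ and $|\ell|\le C(S+Y)$ at every grain.

Equation (14) establishes a violation, but it could still be confined to a few exceptionally strong force chains. To exclude this we bound the squares of the forces. The tool is an interaction functional of the type used by Glimm and Bony, which Serre has generalized to divergence-free tensors [14]. For an ordered list of forces, let

$$A=\sum_{i<j}\big(f_i^yf_j^x-f_i^xf_j^y\big).$$

Apply this to the forces leaving a row, listed from left to right. Since $|f^x|\le Bf^y$, we have $|A|\le BN^2$. The list for the next row is obtained in four steps.

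1. The two forces arriving at a site are combined. This deletes their mutual term, which is $-(a'+b)RL'\le0$, where the prime refers to the parent on the right. So $A$ does not decrease.
2. Each grain's weight is added. This changes $A$ by at most $\sum_j|f^x_j|\le BN$ per grain.
3. Each horizontal bond transfers a horizontal force $h$ from grain $i$ to grain $i+1$. This increases $A$ by $h(Y_i+Y_{i+1})$.
4. Each grain's force is split between its two lower bonds. This increases $A$ by $(a+b)LR$.

Summing over rows,

$$\sum D\le2BN^2,\qquad D\equiv(a+b)LR+Y(h_-+h_+). \tag{15}$$

Now $(a+b)LR=(bY-U)(U+aY)/(a+b)$. The two factors in the numerator are nonnegative and add up to $(a+b)Y$, so this is at least $Y/2$ times the smaller factor. Moreover $h_-+h_+\ge|U-X|$. The triangle inequality then gives

$$D\ge\tfrac12Y^2d,\qquad d\equiv\min\big(|r-b|,|r+a|\big),\qquad r\equiv X/Y. \tag{16}$$

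The mean of $d$ over $a$ and $b$ is continuous in $r$, and is positive because the angles are random. It is therefore at least some $d_0>0$ for $|r|\le B$. Equations (15) and (16) do not use the bound on the width. Averaging them over runs, and recalling that $Y=1$ for added grains, we obtain

$$\Big\langle\sum Y^2\Big\rangle\le\Big(1+\frac{4B}{d_0}\Big)\langle N^2\rangle . \tag{17}$$

Thus, for a pile with $\langle N^2\rangle=O(m^4)$, the root mean square load is of order $m$, like the mean load.

For a single pile, fix $\Lambda>0$ and apply Eq. (8) to $\xi=Y(d-d_0)$ at the grains with $Y>\Lambda m$, with $\xi=0$ elsewhere. At these grains $Yd\le 2D/(\Lambda m)$ by Eq. (16). So, with overwhelming probability,

$$d_0\sum_{Y>\Lambda m}Y\le\frac{4BN^2}{\Lambda m}+\eta m^3\le\Big(\frac{16Bv^2}{\Lambda}+\eta\Big)m^3 . \tag{18}$$

We can now finish the proof. Within a cell of diameter at most $\rho m$, the weight $g$ varies by at most $(1+c)\rho$. Replace it by its value at one grain of the cell. By Eq. (10) this changes $[\ell]$ by at most $C\rho$, which is less than $\kappa_2/2$ for small $\rho$. Since $g$ is bounded and $\ell\le CY$, Eq. (14) shows that the cells with positive total $\ell$ carry $\sum Y\ge\kappa_3m^3$, for some $\kappa_3>0$.

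Choose $\Lambda$ and $\eta$ in Eq. (18) so that the grains with $Y>\Lambda m$ account for at most $\kappa_3m^3/2$. These cells must then contain at least $\kappa_3m^2/(2\Lambda)$ grains. Since $N\le2vm^2$, the theorem follows. ∎

The proof also locates the violation, since only cells meeting the region $g>0$ contribute. If the pile has straight sides of slope $\tan\alpha$, this region is a surface layer of horizontal thickness $\epsilon m$, and $\epsilon$ can be arbitrarily small. The cells may be short horizontal segments, as in Ref. [7], or macroscopic blocks. The violation is therefore not an effect of insufficient coarse graining.

The same method shows that the buttresses seen in the simulations have macroscopic width. Put $t=a/(a+b)$. With $q=0$, Eq. (6) can be written as

$$S-X=2t\,(bY-X+h_+)+2(1-t)\,h_- .$$

Equation (3) implies $h_+\ge(X-bY)_+$, so the first term is at least $2t(bY-X)_+$. Assign the second term to the neighbor on the left, which changes the weighted sum by $O(1/m)$. Each grain then receives at least $2(1-t')(X-bY)_+$, where $t'$ belongs to the site on its right, is independent of $b$, and has mean $1/2$. The two lower bounds together have mean $YG(X/Y)$, where

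$$G(r)=\big\langle(r-b)_++2t\,(b-r)_+\big\rangle .$$

The function $G$ is continuous and strictly positive, so

$$\beta\equiv\min_{0<r\le B}\frac{G(r)}{r}>0,$$

and $YG(X/Y)\ge\beta X$. Equations (8) and (11) now give $c[U]\gtrsim(1+\beta)[U]$. Since $[U]$ is bounded away from zero, this is impossible for $c<1+\beta$. Thus for every $v<1+\beta$ the event $w(m)\le vm$ has exponentially small probability, and almost surely

$$\cot\alpha\ge1+\beta>1. \tag{19}$$

For angles uniform on $\pi/4\pm\Delta$ with small $\Delta$, we have $2t=1+O(\Delta)$, and $b-1$ is approximately uniform on $[-2\Delta,2\Delta]$. Hence $\beta=\Delta+O(\Delta^2)$: the buttresses are at least of first order in the disorder.

An explicit bound is available for the range $[\pi/6,\pi/3]$. Averaging $2t$ over the pair $a,1/a$ gives $(2+bu)/(1+b^2+bu)$, with $u=a+1/a\ge2$. For $b\ge1$ this is nondecreasing in $u$, and so is at least $2/(1+b)$. For any $b_0\ge1$, therefore,

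$$G(r)\ge\big\langle (r-b)\,\mathbf 1_{b<b_0}\big\rangle+\Big\langle\frac{2(b-r)}{1+b}\,\mathbf 1_{b>b_0}\Big\rangle .$$

Take $b_0=\cot\theta_0$ with $\theta_0=42.5^\circ$. The integrals are elementary, and the right side equals

$$\frac6\pi\Big(\frac{\pi}{36}+J\Big)r+\frac6\pi\Big(\frac{5\pi}{72}+J-\ln\frac{\sin60^\circ}{\sin\theta_0}\Big),\qquad J=\ln\frac{\sin\theta_0+\cos\theta_0}{\sin30^\circ+\cos30^\circ}\approx0.0337 .$$

The last bracket is approximately $0.2182+0.0337-0.2483>0$, and the coefficient of $r$ exceeds $0.23$. Hence $\cot\alpha>1.23$, or $\alpha<39.2^\circ$.

In particular, $\sin\phi<\tan\alpha$ forces $\phi<60^\circ$, so that $\psi=\phi/2$ is allowed in condition (b). For the parameters of Ref. [7], the full bound (5) therefore also follows from Coulomb's original condition (1), with the asymmetry of the stress taken into account.

Finally, the constant in Eq. (5) is the best that can be deduced from force balance and $\sigma_{xx}\ge\sigma_{yy}$ alone. Consider the solution of Ref. [3] with $\sigma_{xx}=\sigma_{yy}$, in the wedge $|x|\le vy$ with unit weight density. For $x\ge0$ it is

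$$(\sigma_{yy},\sigma_{xy})=\frac{(vy,\,x)}{v+1}\quad(x\le y),\qquad (\sigma_{yy},\sigma_{xy})=\frac{vy-x}{v^2-1}\,(v,\,1)\quad(y\le x\le vy),$$

and $\sigma_{xy}$ is odd in $x$. Its MC ratio never exceeds $1/v^2=\tan^2\alpha$, and equals this value throughout the outer region.

To summarize, we have shown that the vector lattice model violates the MC criterion for every disorder in the class considered, independently of how tensile contacts are removed. The MC ratio comes arbitrarily close to $\tan^2\alpha$, or exceeds it, over a finite fraction of the pile. The model also necessarily has macroscopic buttresses, and is incompatible with the FPA closure. We have not proved that the slope converges or that $\alpha>0$, both of which are seen in the simulations of Ref. [7]; the theorem is stated so as to require neither. The exponential tail of the force distribution, and angle distributions that are not symmetric about $45^\circ$, also remain open.

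---

[1] R. M. Nedderman, *Statics and Kinematics of Granular Materials* (Cambridge University Press, 1992).

[2] F. Cantelaube and J. D. Goddard, in *Powders and Grains 97*, edited by R. P. Behringer and J. T. Jenkins (Balkema, 1997).

[3] J.-P. Bouchaud, M. E. Cates and P. Claudin, J. Phys. I France **5**, 639 (1995).

[4] J. P. Wittmer, M. E. Cates and P. Claudin, J. Phys. I France **7**, 39 (1997).

[5] O. Narayan and S. R. Nagel, arXiv:cond-mat/9812068.

[6] D. C. Hong, Phys. Rev. E **47**, 760 (1993).

[7] O. Narayan, *Vector lattice model for stresses in granular materials*, arXiv:cond-mat/0004399.

[8] M. E. Cates, J. P. Wittmer, J.-P. Bouchaud and P. Claudin, arXiv:cond-mat/9803266.

[9] S. N. Coppersmith, C.-H. Liu, S. Majumdar, O. Narayan and T. A. Witten, Phys. Rev. E **53**, 4673 (1996).

[10] P. Claudin, J.-P. Bouchaud, M. E. Cates and J. P. Wittmer, arXiv:cond-mat/9710100.

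[11] J. E. S. Socolar, arXiv:cond-mat/9710089; M. L. Nguyen and S. N. Coppersmith, arXiv:cond-mat/9811202; A. V. Tkachenko and T. A. Witten, arXiv:cond-mat/9910250.

[12] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952).

[13] K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[14] J. Glimm, Commun. Pure Appl. Math. **18**, 697 (1965); J.-M. Bony, Journées Équations aux Dérivées Partielles (1987); D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, arXiv:1705.00331.
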